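\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\newtheorem*{theoremA}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\msc}[1]{\mathscr{#1}}
\newcommand{\mfk}[1]{\mathfrak{#1}}
\newcommand{\opn}[1]{\operatorname{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dG}{\check{G}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\FPdim}{FPdim}

\title[Ocneanu rigidity beyond semisimplicity]{Ocneanu rigidity for small quantum groups and Koszul modular categories}
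\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study deformations of non-semisimple modular tensor categories in characteristic $0$, allowing the abelian category, the product, the associator, and the braiding to vary together. We first show that all such deformations are trivial when the single group $\Ext^3(\one,\one)$ vanishes. We verify this vanishing for modular small quantum groups at every root of unity outside a short range of orders, which is independent of the rank. We then treat braided finite tensor categories with Koszul principal block. We show that their cohomology is a finitely generated normal domain with rational singularities, concentrated in even degrees. Hence Koszul modular categories have no nontrivial deformations, are defined over number fields, and are finite in number in bounded Frobenius--Perron dimension.
\end{abstract}

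\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$. For a semisimple group $G$ and a root of unity $q$, Negron \cite{N} constructs a finite braided tensor category $\rep(u_q)$ as the fiber of the big quantum group category $\Rep(G_q)$ over its Tannakian center. He proves that this fiber is modular when $G$ is simply-connected and $q$ is a suitable parameter of even order. These categories are central examples in logarithmic conformal field theory and non-semisimple quantum topology.

One would like to know how such examples sit among all modular categories. In the semisimple setting the basic answer is Ocneanu rigidity \cite{ENO}: a braided fusion category does not deform. It is therefore defined over a number field, and there are finitely many of any bounded size. Without semisimplicity, the evidence seems to point the other way.

\begin{enumerate}
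\item[({\it i})] Davydov--Yetter cohomology, whose vanishing proves Ocneanu rigidity, is nonzero in degree $3$ for basic non-semisimple examples. These include restricted quantum groups for $\mfk{sl}_2$ \cite{GHS,FGS}.
\item[({\it ii})] Braidings on a non-semisimple finite tensor category can vary in families \cite{PvO}.
\item[({\it iii})] The abelian category and the product bifunctor can themselves deform. Davydov--Yetter theory holds both of these fixed.
\end{enumerate}

We show that rigidity nevertheless holds for large classes of categories, provided that the braiding is non-degenerate and that \emph{all} of the structure is allowed to move.

\subsection{A criterion for rigidity}

Call a (braided) finite tensor category \emph{Ocneanu rigid} if each of its flat (braided) deformations over a local artinian base is equivalent to the constant one. See Definition \ref{def:def}. We write $H^\ast(\msc{C})=\Ext^\ast_{\msc{C}}(\one,\one)$.

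\begin{theoremA}[\ref{thm:crit}]
Let $\msc{C}$ be a non-degenerate braided finite tensor category with $H^3(\msc{C})=0$. Then $\msc{C}$ is Ocneanu rigid, both as a tensor category and as a braided tensor category.
\end{theoremA}

There is no conflict with ({\it i}). A Davydov--Yetter class vanishes only if the corresponding deformation is trivialized by a monoidal structure on the \emph{identity} functor. Our trivializations are allowed to deform the identity functor.

\subsection{Small quantum groups}

\begin{theoremA}[\ref{thm:uq}]
Suppose that $\rep(u_q)$ is non-degenerate, and that no nonzero sum of one or three distinct roots is a weight of the dual group $\dG$. Then $\rep(u_q)$ is Ocneanu rigid, and every deformation of the quasi-Hopf algebra $u_q$ is a Drinfeld twist of the constant one.
\end{theoremA}

For $G$ almost-simple and simply-connected with lacing number $r$, the theorem applies at $q=\exp(\pi i(-,-)/l)$ for every multiple $l$ of $r$ other than $r$ and $2r$. In particular $l$ can be far below the Coxeter number. Thus the deformation of $\Rep(G_q)$ obtained by moving $q$ has no counterpart for the fiber, and no other deformation takes its place.

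\subsection{Koszul categories and finiteness}

Our second source of vanishing is a hypothesis on the abelian category alone. The \emph{principal block} of $\msc{C}$ is the block containing $\one$.

\begin{theoremA}[\ref{thm:koszul}]
Let $\msc{C}$ be a braided finite tensor category whose principal block is Koszul, of Loewy length $n+1$. Then $H^\ast(\msc{C})$ is concentrated in even degrees, and is a finitely generated normal domain of dimension $n$ with rational singularities. Each $\Ext^\ast_{\msc{C}}(X,Y)$ is a finite module over it.
\end{theoremA}

In particular, the finite generation conjecture of Etingof and Ostrik \cite{EO} holds for such categories. Together with the criterion above, this gives an analog of the finiteness theorem of \cite{ENO}.

\begin{theoremA}[\ref{thm:main}]
Any non-degenerate braided finite tensor category with Koszul principal block is Ocneanu rigid and is defined over a number field. For each $D$ there are only finitely many such categories with Frobenius--Perron dimension at most $D$.
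\end{theoremA}

The hypothesis holds, for instance, for symplectic fermions and for the modular category of Ostrik and Utiralova which is not Witt equivalent to any semisimple one \cite{OU}. In both cases the principal block is given by a smash product $\wedge(V)\rtimes\Gamma$ with $\Gamma$ finite.

\begin{remark}
We do not prove rigidity for \emph{all} modular categories. Our results reduce that statement, and the corresponding finiteness theorem, to the vanishing of $H^3$. See Question \ref{q}.
\end{remark}

\subsection{Related works}

For Hopf algebras, the link between deformations and cohomology of the Drinfeld double goes back to Gerstenhaber--Schack and Taillefer \cite{GS,Ta}. The exact sequence behind Proposition \ref{prop:tensor} is an abelian counterpart of the fiber sequences which relate deformations of $E_n$-algebras, and $E_n$-categories, to their centers \cite{Fr,Ch}. Theorem \ref{thm:crit} is what one would predict from those sequences and the invertibility theorem of \cite{BJSS}. We give a direct proof. The passage from rigidity to finiteness is the open orbit argument of \cite{St,ENO}.

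At odd order parameters, odd vanishing for the cohomology of $u_q$ is due to Ginzburg--Kumar above the Coxeter number \cite{GK}, and to Bendel--Nakano--Parshall--Pillen in most cases below it \cite{BNPP}. Section \ref{sect:uq} uses the filtration argument of \cite{GK}. The proof of Theorem \ref{thm:koszul} borrows a counting argument from Regev \cite{Re}, and concludes with theorems of Stafford--Zhang \cite{SZ} and Stafford--Van den Bergh \cite{SV}. Our task there is to show that the tensor structure forces the hypotheses of those theorems.

\subsection{Structure of the paper}

After the background in Section \ref{sect:back}, the text falls into three parts.
\begin{center}
\begin{tabular}{|l|l|}\hline
Sections \ref{sect:families}--\ref{sect:finite} & Deformations, the criterion, and finiteness\\\hline
Section \ref{sect:uq} & Small quantum groups\\\hline
Sections \ref{sect:yoneda}--\ref{sect:koszul} & Cohomology of Koszul braided categories\\\hline
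\end{tabular}
\end{center}
The second and third parts are independent of each other.

\section{Categorical backgrounds}
\label{sect:back}

\subsection{Conventions}

Finite tensor categories are as in \cite{EGNO}. In such a category the product is exact, projectives and injectives agree, and projectives form a tensor ideal. The length of an object $X$ is at most $\FPdim(X)$. The algebra $H^\ast(\msc{C})$ is graded commutative, and it maps to the graded center of each $\Ext^\ast(X,X)$. As $k$ has characteristic $0$, we have
\begin{equation}\label{eq:H1}
H^1(\msc{C})=0
\end{equation}
by \cite[Theorem 4.4.1]{EGNO}.

\subsection{Non-degeneracy}

A braided finite tensor category $\msc{C}$ is non-degenerate if its M\"uger center is trivial. By Shimizu \cite{Sh}, this holds exactly when the natural functor
\begin{equation}\label{eq:fact}
\msc{C}\boxtimes\msc{C}^{\opn{rev}}\to Z(\msc{C})
\end{equation}
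to the Drinfeld center is an equivalence. Ribbon structures play no role below.

\subsection{The canonical algebra}
\label{sect:canonical}

Let $\msc{C}$ be any finite tensor category and put $\msc{D}=\msc{C}\boxtimes\msc{C}^{\opn{mop}}$, where $\opn{mop}$ denotes the reversed product. This category acts on $\msc{C}$ by left and right multiplication. The canonical algebra $\Gamma$ in $\msc{D}$ is the internal endomorphism algebra of $\one$.

There is an equivalence of $\msc{D}$-module categories $\msc{D}_\Gamma\cong\msc{C}$ which sends $\Gamma$ to $\one$, and an equivalence ${_\Gamma\msc{D}_\Gamma}\cong Z(\msc{C})$. Under these equivalences, forgetting the left action of $\Gamma$ becomes the forgetful functor $Z(\msc{C})\to\msc{C}$ \cite[\S\S\ 7.9--7.13]{EGNO}.

\section{Tensor categories over artinian rings}
\label{sect:families}

Throughout, $R$ is a finite-dimensional commutative local $k$-algebra with maximal ideal $\mfk{m}$.

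\subsection{Definitions}

A \emph{finite category over $R$} is the category of finitely generated modules over an $R$-algebra $A_R$ which is free of finite rank over $R$. An object is \emph{flat} if it is free over $R$. The \emph{fiber} of an object $X$ is $X/\mfk{m}X$, and the fiber of the category consists of the objects killed by $\mfk{m}$.

A \emph{tensor category over $R$} is a finite category $\msc{C}_R$ over $R$ with a monoidal structure satisfying the following:
\begin{itemize}
\item The product is $R$-bilinear and right exact in each variable.
\item The unit is flat, and products of projectives are projective.
\item The fiber, with unit $\one/\mfk{m}\one$, is a finite tensor category.
\end{itemize}
For a quotient $R\to R'$, the objects killed by the kernel form a tensor category $\msc{C}_{R'}$ over $R'$.

\begin{definition}\label{def:def}
A \emph{deformation} of a finite tensor category $\msc{C}$ is a tensor category $\msc{C}_R$ over some $R$, with an identification of its fiber with $\msc{C}$. It is \emph{trivial} if there is an $R$-linear monoidal equivalence $\msc{C}_R\cong\msc{C}\ot R$ which induces the identity on fibers, up to monoidal isomorphism. We call $\msc{C}$ \emph{Ocneanu rigid} if all of its deformations are trivial. The braided notions are defined in the same way.
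\end{definition}

\subsection{Flat objects}

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item In a finite category over $R$, a flat object with projective fiber is projective.
\item Let $\Psi$ be a right exact $R$-linear functor between finite categories over $R$. If $\Psi$ sends projectives to flat objects and is an equivalence on fibers, then it is an equivalence.
\item In a tensor category over $R$, tensoring with a flat object on either side is exact, and products of flat objects are flat.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K$ be the kernel of a projective cover $P\to X$. The cover is an isomorphism on fibers, so flatness of $X$ gives $K/\mfk{m}K=0$. Hence $K=0$.

(2) By (1), $\Psi(A_R)$ is a projective generator. Its endomorphism algebra is $R$-free and reduces to the endomorphism algebra of its fiber. So $A_R^{\opn{op}}\to\opn{End}(\Psi(A_R))$ is an isomorphism by Nakayama's lemma.

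(3) For $P$ projective, the functor $P\ot-$ is given by the bimodule $P\ot A_R$. This bimodule is $R$-free. Its fiber is projective as a right module, since the product on the fiber is exact. So $P\ot-$ is exact by (1).

Now let $X$ be flat, with projective resolution $P_\bullet$. The functors $Y\mapsto H_i(P_\bullet\ot Y)$ fit into long exact sequences. For $i>0$ they vanish on objects killed by $\mfk{m}$, because $P_\bullet/\mfk{m}P_\bullet$ resolves the fiber of $X$. They therefore vanish on all objects, and $X\ot-$ is exact. The other side is symmetric. If $Y$ is also flat, then $N\ot_R(X\ot Y)=X\ot(N\ot_RY)$ is exact in the $R$-module $N$.
\end{proof}

\section{Lifting algebras and trivializing deformations}
\label{sect:lift}

We trivialize a deformation of $\msc{C}$ by lifting its canonical algebra.

\subsection{An obstruction group}

For an algebra $\Gamma$ in a finite tensor category, let $\Omega$ be the kernel of the multiplication $\Gamma\ot\Gamma\to\Gamma$. We write $\Ext_{\Gamma\text{-}\Gamma}$ for extensions of bimodules. The proof below adapts the presentation method of Lichtenbaum and Schlessinger \cite{LS}. It lifts the underlying object and the multiplication at the same time.

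\begin{lemma}\label{lem:lift}
Let $\msc{D}_R$ be a tensor category over $R$ and let $\Gamma$ be an algebra in its fiber. If $\Ext^2_{\Gamma\text{-}\Gamma}(\Omega,\Gamma)=0$, then $\Gamma$ is the fiber of a flat algebra in $\msc{D}_R$.
\end{lemma}

\begin{proof}
We induct on $\dim R$. Choose $0\neq\ep\in\mfk{m}$ with $\ep\mfk{m}=0$, put $R'=R/(\ep)$, and let $\Gamma'$ be a flat lift over $R'$. We work in the ind-completion of $\msc{D}_R$.

Choose a surjection $P\to\Gamma'$ from a projective in $\msc{D}_R$, and let $F=\bigoplus_{j\geq0}P^{\ot j}$ be the tensor algebra. It is flat. Put $F'=F/\ep F$ and $\bar F=F/\mfk{m}F$, and consider the ideals
\[
J=\ker(F\to\Gamma'),\qquad \mfk{a}=\ker(F\to\Gamma)=J+\mfk{m}F,\qquad I=\ker(\bar F\to\Gamma).
\]
Write $J'=J/\ep F$ and $\mfk{a}'=\mfk{a}/\ep F$. Flatness of $\Gamma'$ gives $J'/\mfk{m}J'=I$. We have the standard exact sequence of bimodules
\begin{equation}\label{eq:free}
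0\to F\ot P\ot F\to F\ot F\to F\to0,
\end{equation}
which splits on either side.

{\it Step I, the equality $\ep F\cap\mfk{a}J=\ep\mfk{a}$}: Tensoring \eqref{eq:free} with $\Gamma'$ resolves the left $F'$-module $\Gamma'$ by the two modules $F'\ot P\ot\Gamma'$ and $F'\ot\Gamma'$. Tensoring over $F'$ with either one is exact, by Lemma \ref{lem:flat}(3). Hence
\[
\Tor_1^{F'}(\Gamma,J')=\Tor_2^{F'}(\Gamma,\Gamma')=0,
\]
and $\mfk{a}'\ot_{F'}J'\to J'$ is injective. It follows that the kernel of the composite $\mfk{a}\ot_FJ\to J\to J'$ is the sum of the images of $\ep F\ot_FJ$ and $\mfk{a}\ot_F\ep F$. Multiplication sends both into $\ep\mfk{a}$. This proves one inclusion, and the other holds because $\ep F\subseteq J$.

{\it Step II, the obstruction}: We have $\mfk{a}J=J^2+\mfk{m}J=J\mfk{a}$, so $J/\mfk{a}J$ is a $\Gamma$-bimodule. Flatness of $F$ identifies $\ep F/\ep\mfk{a}$ with $\Gamma$. By Step I we obtain an exact sequence of bimodules
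\begin{equation}\label{eq:obs}
0\to\Gamma\to J/\mfk{a}J\to I/I^2\to0.
\end{equation}
Computing $\Tor^{\bar F}_\ast(\Gamma,\Gamma)$ from the fiber of \eqref{eq:free} gives a second exact sequence
\[
0\to I/I^2\to\Gamma\ot P\ot\Gamma\to\Omega\to0,
\]
whose middle term is a projective bimodule. Therefore
\[
\Ext^1_{\Gamma\text{-}\Gamma}(I/I^2,\Gamma)=\Ext^2_{\Gamma\text{-}\Gamma}(\Omega,\Gamma)=0,
\]
and \eqref{eq:obs} splits.

{\it Step III, the lift}: Let $\tilde J\subseteq J$ be the preimage of a complement to $\Gamma$ in \eqref{eq:obs}. It is an ideal of $F$ with $\tilde J+\ep F=J$ and $\tilde J\cap\ep F=\ep\mfk{a}$. The algebra $\Gamma_R=F/\tilde J$ then satisfies $\Gamma_R/\ep\Gamma_R=\Gamma'$ and $\ep\Gamma_R\cong\Gamma$. Its length is $\dim R$ times the length of its fiber $\Gamma$, so it is flat.
\end{proof}

\subsection{Rigidity for tensor categories}

\begin{proposition}\label{prop:tensor}
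Let $\msc{C}$ be a finite tensor category. Suppose that the forgetful map $H^i(Z(\msc{C}))\to H^i(\msc{C})$ is surjective for $i=2$ and injective for $i=3$. Then $\msc{C}$ is Ocneanu rigid.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the canonical algebra. The functor $\Gamma\ot-$ from right modules to bimodules is exact, and is left adjoint to the exact forgetful functor. By Section \ref{sect:canonical} we thus have $\Ext^\ast_{\Gamma\text{-}\Gamma}(\Gamma\ot\Gamma,\Gamma)=H^\ast(\msc{C})$. The definition of $\Omega$ now yields an exact sequence
\[
H^2(Z(\msc{C}))\to H^2(\msc{C})\to\Ext^2_{\Gamma\text{-}\Gamma}(\Omega,\Gamma)\to H^3(Z(\msc{C}))\to H^3(\msc{C})
\]
whose outer maps are the forgetful ones. So the middle term vanishes.

Given a deformation $\msc{C}_R$, form $\msc{D}_R=\msc{C}_R\boxtimes_R(\msc{C}\ot R)^{\opn{mop}}$. Concretely, one tensors over $R$ the two underlying algebras, and the bimodules which represent the two products. This is a tensor category over $R$ with fiber $\msc{D}$. By Lemma \ref{lem:lift}, $\Gamma$ lifts to a flat algebra $\Gamma_R$ in $\msc{D}_R$.

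Let $\msc{M}$ be the category of right $\Gamma_R$-modules. It is a $(\msc{C}_R,\msc{C}\ot R)$-bimodule category. It is also a finite category over $R$. Indeed, for a projective generator $P$ of $\msc{D}_R$, the projective generator $P\ot\Gamma_R$ of $\msc{M}$ has $R$-free endomorphisms $\Hom(P,P\ot\Gamma_R)$.

Acting on the object $\Gamma_R$ gives functors
\[
\msc{C}_R\to\msc{M}\leftarrow\msc{C}\ot R.
\]
Both preserve flat objects, and on fibers both are the equivalence $\msc{C}\cong\msc{D}_\Gamma$. So both are equivalences by Lemma \ref{lem:flat}(2). The second identifies $\msc{C}\ot R$ with the monoidal category of right $\msc{C}\ot R$-module endofunctors of $\msc{M}$. The left action therefore defines a monoidal functor $\msc{C}_R\to\msc{C}\ot R$. Its underlying functor is the composite of the first equivalence with the inverse of the second, and it reduces to the identity of $\msc{C}$.
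\end{proof}

\subsection{The non-degenerate case}

\begin{theorem}\label{thm:crit}
Let $\msc{C}$ be a non-degenerate braided finite tensor category with $H^3(\msc{C})=0$. Then $\msc{C}$ is Ocneanu rigid, both as a tensor category and as a braided tensor category.
\end{theorem}

\begin{proof}
By \eqref{eq:fact} we have $H^\ast(Z(\msc{C}))=H^\ast(\msc{C})\ot_kH^\ast(\msc{C})$. This vanishes in degree $3$, by \eqref{eq:H1} and the hypothesis. The braiding gives a section of $Z(\msc{C})\to\msc{C}$, so the forgetful map is surjective on cohomology. Thus Proposition \ref{prop:tensor} applies.

It remains to show that a braiding $c'$ on $\msc{C}\ot R$ which reduces to the given braiding $c$ is equal to $c$. Take $\ep$ as in Lemma \ref{lem:lift}. By induction we can write $c'_{X,Y}=c_{X,Y}(1+\ep t_{X,Y})$ for $X$ and $Y$ in $\msc{C}$. Read over the dual numbers, this formula defines a half braiding on $X\ot_kk[\ep]/(\ep^2)$. We obtain a self-extension of $(X,c_{X,-})$ in $Z(\msc{C})$.

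By \eqref{eq:fact}, \eqref{eq:H1}, and the K\"unneth formula, the image of $\msc{C}$ in $Z(\msc{C})$ is closed under extensions. So this half braiding is the one given by $c$, and $t=0$.
\end{proof}

\begin{remark}
Non-degeneracy cannot be dropped. The symmetric category of modules over $\wedge(k^2)\rtimes\mathbb{Z}/2$ is Koszul and has no odd cohomology, but its symmetry deforms to non-symmetric braidings \cite{PvO}.
\end{remark}

\section{Finiteness and fields of definition}
\label{sect:finite}

\begin{proposition}\label{prop:finite}
For each $D$ there are, up to equivalence, finitely many Ocneanu rigid braided finite tensor categories with $\FPdim\leq D$. Each is defined over a number field.
\end{proposition}

\begin{proof}
Write a braided finite tensor category of dimension at most $D$ as modules over a basic algebra $A$. The product is represented by an $(A,A\ot_kA)$-bimodule $M$, namely the product of two copies of the regular module. Over a basic algebra dimension equals length. So $\dim A\leq D$, $\dim M\leq D^2$, and the unit $U$ is $1$-dimensional.

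Fix $a=\dim A$ and $m=\dim M$. Triples $(A,M,U)$ with chosen bases form a scheme of finite type over $\mathbb{Q}$. We pass to the open subscheme on which $M$ is projective over each of the three copies of $A$. There the modules $M\ot_AM$ and $M\ot_AU$ are vector bundles. Associativity, unit, and braiding constraints are isomorphisms between such bundles, subject to polynomial equations. Adding these constraints gives a finite type $\mathbb{Q}$-scheme $Y$. The group $\mathbf{G}=\opn{GL}_a\times\opn{GL}_m\times\opn{GL}_1$ acts on $Y$ by changing bases, and $k$-points in one orbit give equivalent braided categories.

Suppose $y\in Y(k)$ gives an Ocneanu rigid category $\msc{C}$. An $R$-point $y_R$ over $y$ is a braided deformation of $\msc{C}$, and so has a trivialization. The trivialization sends $A_R$ to a projective with fiber $A$, that is, to $A\ot R$. It is therefore induced by an algebra isomorphism, and its monoidal structure identifies $M_R$ and $U_R$ with $M\ot R$ and $U\ot R$, compatibly with all constraints. Thus $y_R\in\mathbf{G}(R)\cdot y$.

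So the locally closed orbit of $y$ contains every infinitesimal neighborhood of $y$ in $Y_k$, and is consequently open. A noetherian space has only finitely many pairwise disjoint nonempty open sets, which gives finiteness. Finally, every nonempty open subset of $Y_k$ contains a $\bar{\mathbb{Q}}$-point.
\end{proof}

\section{Rigidity for small quantum groups}
\label{sect:uq}

\subsection{Quantum group data}

We use the notation of \cite{N}. So $X$ is the character lattice of $G$, $\Phi$ is the root system, $q$ is a torsion quantum parameter, and $l_\gamma$ is the order of $q(\gamma,\gamma)$. Short roots have squared length $2$. We need the following facts from \cite[\S\S\ 8--14]{N}.

\begin{enumerate}
\item[(Q1)] The Tannakian center of $\Rep(G_q)$ is a copy of $\Rep(\dG)$ for a semisimple group $\dG$. The character lattice $X^{\opn{Tan}}\subseteq X$ of $\dG$ contains every $l_\gamma\gamma$. Each $\nu\in X^{\opn{Tan}}$ satisfies $l_\alpha\mid\langle\nu,\alpha^\vee\rangle$ for all simple $\alpha$.
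\item[(Q2)] $\Rep(u_q)$ is the category of $\msc{O}(\dG)$-modules in $\Rep(G_q)$. We write $\rep(u_q)$ for its finite tensor subcategory of finite length objects.
\item[(Q3)] There is a finite-dimensional Hopf algebra $u_{q,\kappa}$ generated by a finite group of characters of $X$ and the root vectors $E_\gamma$, $F_\gamma$ with $l_\gamma>1$. It has the usual PBW basis, with exponents less than $l_\gamma$.
\item[(Q4)] Finite-dimensional objects of $\Rep(G_q)$ have finite-dimensional projective covers, and projectives restrict to projective $u_{q,\kappa}$-modules. The right adjoint to this restriction sends $\one$ into $\Rep(\dG)$. Objects of $\Rep(\dG)$ restrict to sums of characters.
\end{enumerate}

Consider the condition
\begin{equation}\tag{$\ast$}\label{eq:star}
\text{no nonzero sum of one or three distinct roots lies in }X^{\opn{Tan}}.
\end{equation}

\begin{lemma}\label{lem:range}
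Condition \eqref{eq:star} holds in each of the following cases.
\begin{enumerate}
\item $G$ is arbitrary and all $l_\alpha\geq10$.
\item $G$ is almost-simple and simply-connected with lacing number $r$, and $q=\exp(\pi i(-,-)/l)$ with $r\mid l$ and $l\geq3r$.
\item $G$ is almost-simple and adjoint, and $q=\exp(2\pi i(-,-)/l)$ with $l\geq5$ odd and prime to both $r$ and the determinant of the Cartan matrix.
\end{enumerate}
In cases {\rm(2)} and {\rm(3)}, $\rep(u_q)$ is non-degenerate.
\end{lemma}

\begin{proof}
Let $\nu$ be a sum of at most three distinct roots. Then $|\langle\nu,\alpha^\vee\rangle|\leq9$ for all $\alpha$, so (1) follows from (Q1).

In the other two cases, non-degeneracy and the equality $X^{\opn{Tan}}=\sum_\alpha\mathbb{Z}l_\alpha\alpha$ are proved in \cite[\S\S\ 10, 13, 14]{N}. Roots have squared length at most $2r$, and distinct roots have inner product at most $r$. Hence $(\nu,\nu)\leq12r$. In case (2), $X^{\opn{Tan}}$ is $l$ times the coroot lattice, so its nonzero vectors have squared length at least $2l^2/r\geq18r$. In case (3) it is $l$ times the root lattice, and the lower bound is $2l^2\geq50>12r$.
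\end{proof}

\subsection{Third cohomology}

Let $\Rep(\dot u)$ be the category of $X$-graded $u_{q,\kappa}$-modules on which the grouplikes act through the grading. Each $\nu\in X^{\opn{Tan}}$ defines a $1$-dimensional object $k_\nu$.

\begin{lemma}\label{lem:weights}
Under \eqref{eq:star}, $\Ext^3_{\dot u}(\one,k_\nu)=0$ for all nonzero $\nu\in X^{\opn{Tan}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:star} and (Q1), all $l_\gamma>1$. We use the De Concini--Kac filtration of the PBW basis \cite{DK}, as in \cite{GK}. In the associated graded algebra the root vectors become generators $x_\gamma$, for $\gamma\in\Phi$, which commute up to nonzero scalars and satisfy $x_\gamma^{l_\gamma}=0$. The resulting spectral sequence exhibits $\Ext^3_{\dot u}(\one,k_\nu)$ as a subquotient of the weight $\pm\nu$ part of the third cohomology of this quantum complete intersection.

That cohomology is spanned by monomials $\xi_{\gamma_1}\cdots\xi_{\gamma_a}\eta_{\delta_1}\cdots\eta_{\delta_b}$ with the $\gamma_i$ distinct. Here $\xi_\gamma$ has degree $1$ and weight $-\gamma$, while $\eta_\delta$ has degree $2$ and weight $-l_\delta\delta$ \cite[\S\ 4]{MPSW}. So a weight in degree $3$ is either a sum of three distinct roots, or is congruent to a root modulo $X^{\opn{Tan}}$. By \eqref{eq:star}, neither is a nonzero element of $X^{\opn{Tan}}$.
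\end{proof}

The filtration gives no useful bound in weight $0$. There we use the dual group instead.

\begin{proposition}\label{prop:H3}
Under \eqref{eq:star}, $H^3(\rep(u_q))=0$.
\end{proposition}

\begin{proof}
By (Q2) and the free module adjunction,
\[
H^3(\rep(u_q))=\Ext^3_{G_q}(\one,\msc{O}(\dG)).
\]
It thus suffices to show that $\Ext^3_{G_q}(\one,V)=0$ for each simple $V$ in $\Rep(\dG)$. If $V$ is trivial, this is the vanishing of higher extensions from a Weyl module to a dual Weyl module. That vanishing is a standard consequence of Kempf's theorem, which holds at every $q$ \cite{APW,RH}.

Otherwise $V$ has a weight $\nu\neq0$. Let $\opn{ind}$ be the right adjoint to the restriction functor $\Rep(G_q)\to\Rep(\dot u)$. This restriction preserves projectives by (Q4), since a graded module is projective when its underlying module is. Hence
\[
\Ext^3_{G_q}(\one,\opn{ind}k_\nu)=\Ext^3_{\dot u}(\one,k_\nu)=0.
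\]
By induction in stages, $\opn{ind}k_\nu$ is a summand of the object induced from the $u_{q,\kappa}$-module $k_\nu$. That object is in turn a summand of
\[
\opn{ind}_{u_{q,\kappa}}^{G_q}(V)\cong\opn{ind}_{u_{q,\kappa}}^{G_q}(\one)\ot V.
\]
So $\opn{ind}k_\nu$ lies in the semisimple category $\Rep(\dG)$, by (Q4). It contains $V$ as a summand, because $\Hom_{G_q}(V,\opn{ind}k_\nu)=V_\nu^\ast\neq0$.
\end{proof}

\subsection{The rigidity theorem}

\begin{theorem}\label{thm:uq}
Suppose that $\rep(u_q)$ is non-degenerate and that \eqref{eq:star} holds, as in cases {\rm(2)} and {\rm(3)} of Lemma \ref{lem:range}. Then $\rep(u_q)$ is Ocneanu rigid, with or without its braiding. Any $R$-free quasi-bialgebra with fiber $u_q$ is isomorphic to a Drinfeld twist of $u_q\ot R$.
\end{theorem}

\begin{proof}
The first claim follows from Theorem \ref{thm:crit} and Proposition \ref{prop:H3}. Modules over a deformed quasi-bialgebra form a deformation of $\rep(u_q)$, by Lemma \ref{lem:flat}(1). As in Proposition \ref{prop:finite}, a trivialization preserves the regular module, and so is restriction along an algebra isomorphism. A monoidal structure on such a functor is a twist.
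\end{proof}

\section{Yoneda algebras and periodic complexes}
\label{sect:yoneda}

For the rest of the paper, $\msc{C}$ is a braided finite tensor category whose principal block $\msc{C}_0$ is the category of modules over a basic Koszul algebra $B=B_0\oplus\dots\oplus B_n$, with $B_n\neq0$. We assume no compatibility between this grading and the tensor structure.

Let $S$ be the sum of the simples in $\msc{C}_0$, and put $E=\Ext^\ast(S,S)$. Modules over $E$ are right modules. We call a simple module \emph{trivial} if it is killed by $E_+$.

\subsection{Koszul duality}

We use the following standard facts \cite{BGS,MV}.
\begin{enumerate}
\item[(K1)] $E$ is Koszul, and in particular is generated by $E_0$ and $E_1$. Its bimodule Koszul resolution has length $n$. Each $E_{\geq j}$ has a linear resolution of length at most $n$ by finitely generated projectives.
\item[(K2)] Since $B$ is indecomposable and self-injective, $\Ext^i_E(L,E)$ vanishes for $i\neq n$ and is simple for $i=n$, for each trivial simple $L$.
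\item[(K3)] A graded $E$-module $M$ with finite-dimensional components functorially determines a complex $\tilde M$ of injectives in $\msc{C}_0$, with terms $M_j\ot_{E_0}B^\ast$. The graded module of homotopy classes of maps from $S$ to $\tilde M$ is $M$. As a complex of vector spaces, $\tilde M$ is the Koszul complex which computes $\Tor^E_\ast(M,E_0)$, regraded.
\end{enumerate}

\subsection{Polynomial identities}
\label{sect:PI}

Recall that a PI algebra is one which satisfies a polynomial identity.

\begin{lemma}\label{lem:PI}
$E$ is a PI algebra.
\end{lemma}

\begin{proof}
For the algebra $W=S\ot S^\ast$ we have $E=\Ext^\ast(\one,W)$. The product of classes $y_1,\dots,y_m$ is $\mu\circ(y_1\ot\cdots\ot y_m)$, where $\mu:W^{\ot m}\to W$ is multiplication. For classes of even degree, naturality of the braiding gives $c_{W,W}\circ(y\ot y')=y'\ot y$. So for each permutation $\sigma$ there is a map $\mu_\sigma:W^{\ot m}\to W$ with
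\[
y_{\sigma(1)}\cdots y_{\sigma(m)}=\mu_\sigma\circ(y_1\ot\cdots\ot y_m)\quad\text{for all even }y_i.
\]
Now $\dim\Hom(W^{\ot m},W)\leq\FPdim(W)^{m+1}$, which is less than $m!$ for large $m$. A linear relation among the $\mu_\sigma$ is then a polynomial identity for the even part of $E$. As $E$ is a finite module over its even part, it is PI \cite[\S\ 13.4]{MR}.
\end{proof}

We record what is needed about a finitely generated PI algebra $T$ over $k$. See \cite[Chapters 10 and 13]{MR}, \cite{Ro}, and \cite{Br}.
\begin{enumerate}
\item[(P1)] Simple $T$-modules are finite-dimensional. If all monomials in a finite generating set are algebraic, then $T$ is finite-dimensional (Shirshov).
\item[(P2)] Primes of $T$ satisfy the ascending chain condition. Each ideal contains a product of finitely many primes which are minimal over it.
\item[(P3)] If $T$ is prime, let $\Lambda$ be its trace ring, obtained by adjoining the reduced traces of its elements. Then $\Lambda$ is a finite module over its finitely generated center, and $T$ contains a nonzero ideal of $\Lambda$.
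\item[(P4)] If moreover $\Lambda$ is a finite $T$-module, then $T$ is noetherian (Formanek--Jategaonkar).
\end{enumerate}

\subsection{Separating trivial and nontrivial simples}

The next proposition is the main step in the proof of Theorem \ref{thm:koszul}. The tensor product turns an arbitrary class in $E$, central or not, into an endomorphism of a periodic complex. We can then apply Fitting's lemma to that endomorphism.

\begin{proposition}\label{prop:sep}
For any nontrivial simple $E$-module $Q$,
\[
\Tor^E_\ast(Q,E_0)=0,\qquad\Ext^\ast_E(Q,E_0)=0,\qquad\Ext^\ast_E(E_0,Q)=0.
\]
\end{proposition}

\begin{proof}
The second group is dual to the first. The third vanishes whenever the first does, by (K2) and the identity $\opn{RHom}_E(E_0,Q)=Q\ot^{\opn{L}}_E\opn{RHom}_E(E_0,E)$. So we treat $\Tor$.

Let $M=Q[t^{\pm1}]$, with $t$ in degree $1$ and $(vt^j)a=(va)t^{j+\deg a}$. Since $QE_+=Q$, we have $ME_+=M$. The complex $\tilde M$ of (K3) has finite length terms, and $t^2$ defines an isomorphism $\tau:\tilde M\to\tilde M[2]$. Its total cohomology is $\Tor^E_\ast(Q,E_0)[t^{\pm1}]$. We must therefore show that $\tilde M$ is acyclic.

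For a bounded complex $Y$, put
\[
\Theta(Y)=\Hom^\ast_K(Y,\tilde M),\qquad\Theta_0(Y)=\Hom^\ast_D(Y,\tilde M),
\]
where $K$ and $D$ are the unbounded homotopy and derived categories of $\opn{Ind}\msc{C}$. As $\tilde M$ has injective terms, both are cohomological functors on $D^b(\msc{C})$. The natural map $\Theta\to\Theta_0$ is an isomorphism on bounded complexes of projectives, and $\Theta(S)=M$.

{\it Step I, a power of $E_+$ kills $\Theta_0(S)$}: Put $Z=\tilde M\ot S^\ast$, so that $\Theta_0(S)=\Hom^\ast_D(\one,Z)$. A class $w\in E_{2m}$ with $m>0$ acts through the morphism $1\ot w^\ast:Z\to Z[2m]$ in $D$. Represent $w^\ast$ by a roof $S^\ast\leftarrow Y\to S^\ast[2m]$ of bounded complexes. Let $Y'$ be the cone of the left arrow, which is acyclic.

Each $\tilde M^j\ot Y'$ is a bounded acyclic complex of projectives, and hence is contractible. Choose contractions $h$ which are $2$-periodic in $j$. On the total complex $\tilde M\ot Y'$, the chain map $dh+hd$ differs from the identity by a map which lowers the $Y'$-degree. It is therefore invertible, and $\tilde M\ot Y'$ is $\tau$-linearly contractible.

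It follows that $\tilde M\ot Y\to Z$ has a $\tau$-linear homotopy inverse. So $\tau^{-m}(1\ot w^\ast)$ is represented by a $\tau$-linear chain map $\varphi:Z\to Z$. Such maps form a finite-dimensional algebra. Fitting's lemma gives $Z=Z'\oplus Z''$, with $\varphi$ nilpotent on $Z'$ and invertible on $Z''$.

Since $m>0$, the morphism $w^\ast$ is zero on cohomology objects. By the K\"unneth formula, so is $\varphi$. Hence $Z''$ is acyclic and $\varphi$ is nilpotent in $D$. Thus $w$ acts nilpotently on $\Theta_0(S)$. By squaring, the same holds for classes of odd degree. Now (P1) shows that $E/\opn{Ann}\Theta_0(S)$ is finite-dimensional. So $E_{\geq N}$ kills $\Theta_0(S)$ for some $N>0$.

{\it Step II, the map $\Theta(S)\to\Theta_0(S)$ is surjective}: Let $S\to I^\bullet$ be the minimal injective resolution, and let $S_j=I^{\geq j}$, viewed in $D^b(\msc{C}_0)$. Then $\Hom^\ast_D(S,S_j)=E_{\geq j}$.

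Realize the linear resolution of $E_{\geq j}$ by sums of shifted summands of $S$. This is a finite Adams resolution, since $S$ generates $D^b(\msc{C}_0)$ \cite[\S\ 4]{Chr}. It gives $\Theta_0(S_j)$ a natural filtration whose $n+1$ layers are subquotients of
\[
\Ext^p_E(E_{\geq j},\Theta_0(S)),\qquad0\leq p\leq n.
\]
The inclusion $E_{\geq j+N}\to E_{\geq j}$ lifts to a map of linear resolutions whose matrix entries lie in $E_N$. By Step I it induces zero on these $\Ext$ groups. Hence $\Theta_0(S_j)\to\Theta_0(S_{j+N})$ raises the filtration, and $\Theta_0(S)\to\Theta_0(S_J)$ is zero for $J=(n+1)N$.

The triangle $S_J\to S\to I^{<J}$ now shows that $\Theta_0(I^{<J})\to\Theta_0(S)$ is surjective. But $I^{<J}$ is a bounded complex of projectives. So $\Theta_0(I^{<J})=\Theta(I^{<J})$, and this surjection factors through $\Theta(S)$.

{\it Step III, conclusion}: The module $\Theta_0(S)$ is a quotient of $M=ME_+$ and is killed by a power of $E_+$. It is therefore zero. Then $\Theta_0$ vanishes on all of $D^b(\msc{C}_0)$, and in particular on projectives. Thus $\tilde M$ is acyclic.
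\end{proof}

\section{Cohomology for Koszul braided categories}
\label{sect:koszul}

\subsection{The noetherian property}

Call a bounded below graded $E$-module $M$ \emph{perfect} if $\Tor^E_\ast(M,E_0)$ is finite-dimensional. Perfect modules are finitely generated. If two terms in a short exact sequence are perfect, then so is the third.

\begin{lemma}\label{lem:trace}
Let $\mfk{p}$ be a graded prime in $E$, and let $\Lambda$ be the trace ring of $E/\mfk{p}$. Every finitely generated graded $\Lambda$-module is perfect over $E$.
\end{lemma}

\begin{proof}
The reduced trace is homogeneous. So $\Lambda$ is non-negatively graded, and its center $Z$ is a finitely generated graded domain with $Z_0=k$. Fix a maximal ideal $\mfk{n}\neq Z_+$ in $Z$. A simple $\Lambda$-module over $\mfk{n}$ is simple over $E$, because $Z$ acts on it by scalars. We claim that all such modules are nontrivial.

On an extension of two non-isomorphic simples over $\mfk{n}$, the ideal $\mfk{n}$ acts as zero. By Proposition \ref{prop:sep}, there are thus no $\Lambda$-extensions between trivial and nontrivial simples, in either direction. If both kinds occurred, the $\mfk{n}$-adic completion of $\Lambda$ would have a nontrivial central idempotent. This is impossible, as its center is the local ring $\hat Z_{\mfk{n}}$.

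Suppose then that all simples over $\mfk{n}$ are trivial, and let $a\in E/\mfk{p}$ be homogeneous of positive degree. For all large $j$ we have $a^j\in\mfk{n}\Lambda$, and so $\opn{tr}(a^j)\in\mfk{n}$. In characteristic $0$ this forces all roots of the reduced characteristic polynomial of $a$ to vanish modulo $\mfk{n}$. In particular $\opn{tr}(a)\in\mfk{n}$. Such elements $a$ and their traces generate $\Lambda_+$, which therefore kills the simples over $\mfk{n}$. This contradicts $\mfk{n}\neq Z_+$, and the claim follows.

Now let $M$ be a finitely generated graded $\Lambda$-module. The Koszul complex computing $\Tor^E_\ast(M,E_0)$ is a bounded complex of finite $Z$-modules. Its reduction modulo each $\mfk{n}^j$ is acyclic, by the claim and Proposition \ref{prop:sep}. So its completion at $\mfk{n}$ is acyclic. Its homology is therefore supported at $Z_+$, and is finite-dimensional.
\end{proof}

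\begin{proposition}\label{prop:noeth}
$E$ is noetherian.
\end{proposition}

\begin{proof}
Call a graded ideal $\mfk{b}$ \emph{good} if $E/\mfk{b}$ is right noetherian and all finitely generated graded $E/\mfk{b}$-modules are perfect.

Suppose first that all primes minimal over $\mfk{b}$ are good. (Such primes are graded.) By (P2), some product $\mfk{p}_1\cdots\mfk{p}_m$ of them lies in $\mfk{b}$. Put $\mfk{b}_0=E$ and $\mfk{b}_i=\mfk{p}_1\cdots\mfk{p}_i$. If $\mfk{b}_i$ is perfect, then $\mfk{b}_i/\mfk{b}_{i+1}$ is finitely generated over $E/\mfk{p}_{i+1}$. This quotient is then noetherian and perfect, and so $\mfk{b}_{i+1}$ is perfect. By induction $E/\mfk{b}_m$ is right noetherian. Its finitely generated graded modules have finite filtrations by finitely generated graded $E/\mfk{p}_i$-modules. Hence $\mfk{b}$ is good.

It now suffices to show that each graded prime $\mfk{p}$ is good. By (P2) we may assume that all larger graded primes are good, and hence that all larger graded ideals are good. Put $T=E/\mfk{p}$, with trace ring $\Lambda$. By Lemma \ref{lem:trace}, $\Lambda$ is a finite $T$-module, so $T$ is noetherian by (P4).

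Let $\mfk{c}$ be the largest ideal of $\Lambda$ contained in $T$. It is graded, and nonzero by (P3). For a finitely generated graded $T$-module $M$, the kernel and cokernel of $M\to M\ot_T\Lambda$ are finitely generated and killed by $\mfk{c}$. They are perfect by the inductive hypothesis, and $M\ot_T\Lambda$ is perfect by Lemma \ref{lem:trace}. So $M$ is perfect and $\mfk{p}$ is good.

Thus the zero ideal is good, and $E$ is right noetherian. For the left side, apply the same argument to the opposite abelian category of $\msc{C}$.
\end{proof}

\subsection{The main results}

We use two structure theorems. Let $T$ be a finitely generated noetherian PI algebra over $k$ of global dimension $n$, all of whose simple modules have projective dimension $n$. Stafford and Zhang show that $T$ is a finite product of prime rings and is a finite module over its center \cite[\S\ 5]{SZ}. When $T$ is prime, its center is a finitely generated normal Cohen--Macaulay domain of dimension $n$, and Stafford and Van den Bergh show that it has rational singularities \cite[Theorem 1.1 and \S\ 2]{SV}.

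\begin{theorem}\label{thm:koszul}
Let $\msc{C}$ be a braided finite tensor category whose principal block is Koszul, of Loewy length $n+1$.
\begin{enumerate}
\item $H^\ast(\msc{C})$ vanishes in odd degrees.
\item $E$ is prime and is a finite module over its center, which is $H^\ast(\msc{C})$.
\item $H^\ast(\msc{C})$ is a finitely generated normal Cohen--Macaulay domain of dimension $n$ with rational singularities.
\item $\Ext^\ast_{\msc{C}}(X,Y)$ is a finite $H^\ast(\msc{C})$-module for all $X$ and $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (K1), $E$ has global dimension at most $n$. Let $Q$ be any simple $E$-module, which is finite-dimensional by (P1). The bimodule Koszul resolution gives a projective resolution of $Q$, and we filter its terms by degree in $E$. The associated graded complex is the Koszul resolution of $Q$ with $E_+$ acting as zero. By (K2), the resulting spectral sequence for $\Ext^\ast_E(Q,E)$ is concentrated in degree $n$, and is nonzero there. So $Q$ has projective dimension $n$. The same holds for left modules.

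By Lemma \ref{lem:PI} and Proposition \ref{prop:noeth}, the theorems above apply to $E$. Since $\msc{C}_0$ is a block, $E$ is indecomposable, and hence prime.

Let $e\in E_0$ be the idempotent corresponding to $\one$. Then $H^\ast(\msc{C})=eEe$ is a prime ring. It is also graded commutative, so any class $x$ of odd degree satisfies $xH^\ast(\msc{C})x=0$. Thus $x=0$, which is (1).

It follows that $x\mapsto x\ot\opn{id}_S$ sends $H^\ast(\msc{C})$ into the center of $E$. This map is a section of the map $z\mapsto ez$ from the center to $eEe$, and the latter is injective because $E$ is prime. We obtain (2), and therefore (3).

For (4), write $\Ext^\ast(X,Y)=\Ext^\ast(\one,Y\ot X^\ast)$ and induct on the length of $Y\ot X^\ast$. For a simple object $L$, the module $\Ext^\ast(\one,L)$ is either zero or a summand of $E$.
\end{proof}

\begin{theorem}\label{thm:main}
Any non-degenerate braided finite tensor category with Koszul principal block is Ocneanu rigid and is defined over a number field. For each $D$ there are only finitely many such categories with Frobenius--Perron dimension at most $D$, up to braided equivalence.
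\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:koszul}(1), Theorem \ref{thm:crit}, and Proposition \ref{prop:finite}.
\end{proof}

\subsection{A question}

\begin{question}\label{q}
Does $H^3(\msc{C})$ vanish for every non-degenerate braided finite tensor category in characteristic $0$? Is the principal block of such a category always Koszul?
\end{question}

By Theorem \ref{thm:crit} and Proposition \ref{prop:finite}, a positive answer to either question would give finitely many modular categories of bounded dimension. Hopf algebras of a fixed dimension would then have only finitely many Drinfeld centers, even though they occur in continuous families. Among the simply-connected small quantum groups at $q=\exp(\pi i(-,-)/l)$ with $r\mid l$, the cases not covered by Lemma \ref{lem:range} are $l=r$ and $l=2r$.

\end{document}
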